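\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cp}{\mathbf{P}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sE}{\mathsf{E}}
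\newcommand{\sR}{\mathsf{R}}
\newcommand{\action}{f_\sharp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Transcendence of dynamical degrees for toric surface maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a rational self-map of the complex projective plane that preserves $\frac{dx\wedge dy}{xy}$ up to a constant, and suppose that its tropicalization is a homeomorphism. We show that the first dynamical degree $\lambda_1$ of $f$ is either an algebraic integer or transcendental, and we determine which. Unless $\lambda_1^2$ equals the topological degree, $\lambda_1$ is algebraic if and only if an iterate of $f$ is algebraically stable on some normal model. In particular, every internally stable non-monomial map with irrational rotation number has transcendental dynamical degree.
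\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The dynamics of a dominant rational map $f:\cp^2\to\cp^2$ are governed by its topological degree $\lambda_2$ and its first dynamical degree $\lambda_1=\lim(\deg f^n)^{1/n}\geq\sqrt{\lambda_2}$. The standard way to compute $\lambda_1$ is to find a birational model on which $f$ is \emph{algebraically stable}, meaning that no iterate sends a curve to a point of indeterminacy. On a smooth such model, $\lambda_1$ is an eigenvalue of an integer matrix. Stable models exist for all birational maps \cite{DF}, but not for all monomial maps \cite{Fa}.

Diller and Lin \cite{DL} studied the existence of stable models for maps with an invariant two-form. The central case is that of \emph{toric} maps, which satisfy
$$
f^*\eta=\delta\eta,\qquad \eta=\frac{dx\wedge dy}{xy},\qquad \delta\in\C^*.
$$
They attached to such a map a piecewise linear map $T_f:\R^2\to\R^2$, now called its tropicalization. When $T_f$ is a homeomorphism, its action on rays has a rotation number, which is taken to be $0$ if orientation is reversed. By \cite[Theorem F]{DL}, some iterate of $f$ has a smooth stable model exactly when this number is rational. In that case $\lambda_1$ is an algebraic integer.

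This left open the nature of $\lambda_1$ when the rotation number is irrational. For monomial maps it equals $\sqrt{\lambda_2}$. Bell, Diller and Jonsson \cite{BDJ} discovered that it can be transcendental. Their examples are the compositions of one fixed quadratic involution with the monomial maps defined by Gaussian integers of irrational angle. The construction has been extended to birational maps in higher dimensions \cite{BDJK,Su}, and its Diophantine part has been put in a general framework \cite{Ng}. Here we settle the question for every toric map covered by the theorem of Diller and Lin.

By a \emph{normal model} we mean a normal compact complex surface bimeromorphic to $\cp^2$, not necessarily projective.

\begin{thma}
Let $f$ be a toric map such that $T_f$ is a homeomorphism. Then $\lambda_1$ is either an algebraic integer or transcendental. It is algebraic if and only if $\lambda_1^2=\lambda_2$ or some iterate of $f$ is algebraically stable on a normal model.
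\end{thma}

So unless $\lambda_1$ takes its least possible value, it can be algebraic only as a consequence of stability. One can tell which case occurs by following contracted curves. Let $\torus=(\C^*)^2$.

\begin{defn}
An irreducible curve $C\subset\cp^2$ that meets $\torus$ \emph{escapes} if, for every modification $Y\to\cp^2$, the lift of $f^n$ to $Y$ contracts $C$ for all large $n$.
\end{defn}

\begin{thmb}
Let $f$ be a toric map such that $T_f$ is a homeomorphism with irrational rotation number.
\begin{itemize}
\item If infinitely many curves escape, then $\lambda_1$ is transcendental.
\item Otherwise $\lambda_1$ is an algebraic integer, and either $\lambda_1^2=\lambda_2$ or there is a normal model on which $f$ contracts no curves.
\end{itemize}
\end{thmb}

Diller and Roeder \cite{DR1,DR2} have developed the equidistribution and ergodic theory of toric maps with irrational rotation number. They assume that $f$ is \emph{internally stable}. This means that, on the limit of all toric surfaces, the orbits of the contracted curves miss the points of indeterminacy. They also set aside the \emph{shifted monomial maps}, which are monomial maps followed by translations of $\torus$. All the remaining maps fall in the first case of Theorem B.

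\begin{thmc}
Suppose in Theorem B that $f$ is internally stable. Then either $f$ is a shifted monomial map or $\lambda_1$ is transcendental.
\end{thmc}

This contains the main theorem of \cite{BDJ} over $\C$. It applies as well to the cubic map
\begin{equation}\label{cubic}
[x_0:x_1:x_2]\mapsto[x_0x_2(x_0+x_1):x_0^2(x_0-x_1):x_1^2(x_0-x_1)],
\end{equation}
whose topological degree is $2$, the least that \cite{DF} allows for a transcendental $\lambda_1$.

The argument of \cite{BDJ} relies on two special features of their maps. First, $\lambda_1$ is determined by the value of a single power series. In general $1/\lambda_1$ is a point where a matrix of power series drops rank, so one must control nonlinear relations among the entries. Second, $T_f$ is linear, so that the errors in periodic approximations are sums of $S$-units and the Subspace Theorem applies. In general the coefficients of the series involve products of non-commuting matrices. The following result deals with both difficulties.

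We call a continuous map on $\R^2$ \emph{piecewise linear} if it is linear on each of finitely many sectors with rational boundary rays. It is \emph{rational} if the linear pieces have rational coefficients.

\begin{thmd}
Let $T:\R^2\to\R^2$ be a rational piecewise linear homeomorphism with irrational rotation number, all of whose pieces have determinant $\delta>0$. Let $\phi=(\phi_1,\dots,\phi_d)$ be a row of rational piecewise linear functions, let $0<z<\delta^{-1/2}$ be algebraic, and set
$$
\Psi=\sum_{n\geq0}z^n\,\phi\circ T^n.
$$
Let $G$ be the matrix with rows $\Psi(u_i)$, for finitely many non-zero $u_i\in\Q^2$, and let $A,B$ be matrices with real algebraic entries. Suppose that a real column vector $\bx$ and a real row vector $\by$ satisfy
$$
(A+BG)\bx=0,\qquad \by(A+BG)=0.
$$
If the function $\Psi\bx$ is convex and the entries of $\by B$ are non-negative, then $\Psi\bx$ is piecewise linear or $\by B=0$.
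\end{thmd}

To prove this, we perturb the circle map so that the relevant itineraries become eventually periodic. This replaces $G$ by an algebraic matrix $G'$. We show that $G'$ inherits the algebraic relations of $G$, exactly or up to terms that can be discarded, and that this is incompatible with the positivity hypotheses. The only Diophantine input is Liouville's inequality.

Periodic approximation, and the use of convexity to give the errors a common sign, are ideas from \cite{BDJ}. Our Lemma \ref{count} is a form of the auxiliary function in Mahler's method \cite{Ma}, used in the spirit of \cite{AF}. For linear $T$ the series above are closely related to Hecke--Mahler series, which are treated by that method in \cite{Mas,BL}. The method normally needs a vanishing theorem for points of a torus. Its place is taken here by a recurrence argument, Lemma \ref{generic}, which allows non-commuting matrices. In the application to toric maps, $\bx$ and $\by$ come from the two nef eigenclasses of Boucksom, Favre and Jonsson \cite{BFJ}. Each of the two conclusions of Theorem D allows us to contract the poles of $\eta$ to a singular point.

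Two questions remain. We say nothing about toric maps for which $T_f$ is not injective. We also do not know whether the second case of Theorem B ever occurs with $\lambda_1^2>\lambda_2$. If it does not, then smooth models suffice in Theorem A.

Sections \ref{background} and \ref{egs} contain background and examples. Theorem D is proved in \S\ref{trapping} and \S\ref{transcendence}, and Theorems A, B and C in \S\ref{eigen} and \S\ref{stability}. An appendix lists the facts we use about heights and continued fractions.

\section{Toric maps, primes and divisors}\label{background}

\subsection{Primes}
A \emph{modification} of $\cp^2$ is a composition of point blowups. It is an \emph{elaboration} if the lift of $\eta$ has no zeros. The poles of $\eta$ on an elaboration $Y$ form a cycle $D$ of rational curves, and $K_Y=-D$. Every modification factors into three stages: blowups of nodes of the cycle, which are toric; blowups of smooth points of the cycle; and blowups away from it \cite[Corollary 5.5]{DL}. The first two stages form an elaboration.

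A \emph{prime} is an irreducible curve $C$ on some modification, identified with the valuation $\ord_C$. For a valuation $\nu$ we put $\trop\nu=(\nu(x),\nu(y))$ and $(\action\nu)(R)=\nu(R\circ f)$. The primes that appear on elaborations are of three kinds.
\begin{itemize}
\item The \emph{poles} of $\eta$ are the monomial valuations $\nu_v$, with $v=\trop\nu_v$ primitive in $\Z^2$.
\item The \emph{internal} primes are the curves that meet $\torus$. They have $\trop=0$.
\item An \emph{exceptional} prime is obtained from a toric surface by blowing up a point of a pole $\nu_v$, other than a node, $d\geq1$ times along the strict transform of the pole. It has $\trop=dv$.
\end{itemize}
The tropicalization of a toric map is $T(v)=T_f(v)=\trop(\action\nu_v)$. The following facts are Proposition 2.1, Proposition 6.1, Corollary 6.3 and Theorems 6.13 and 6.18 of \cite{DL}.

\begin{prop}\label{dl}
Let $f$ be toric.
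\begin{enumerate}
\item $T$ is rational piecewise linear, and it is a covering of $\R^2\setminus\{0\}$ of degree $\lambda_2/|\delta|$. We have $\action\nu_v=\nu_{Tv}$, and only poles are mapped to poles.
\item If $C$ is an internal or exceptional prime, then so is $\action C$, with multiplicity one.
\item If the lift $f_Y$ to an elaboration contracts a curve, then the image lies on a pole.
\item For all but finitely many exceptional primes $C$, the vector $\trop(\action C)$ is a positive multiple of $T(\trop C)$.
\end{enumerate}
\end{prop}

Every linear piece of $T$ has determinant $\delta$. Indeed, let $v\in\Z^2$ lie off a suitable finite set of rays. Along the curve $(t^{v_1},t^{v_2})$, as $t\to0$, the components of $f$ are asymptotic to constant multiples of monomials $x^ay^b$ and $x^cy^d$, and their logarithmic derivatives converge to those of the monomials. Hence $f^*\eta/\eta\to ad-bc$.

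\emph{From now on $T$ is a homeomorphism with irrational rotation number $\rho$.} In particular it preserves orientation, and $\delta=\lambda_2$. The next lemma applies to any $T$ as in Theorem D.

\begin{lem}\label{growth}
The action of $T$ on rays is conjugate to the rotation by $\rho$. A product of $n$ pieces of $\delta^{-1/2}T$ taken along an orbit has norm $e^{o(n)}$, uniformly in the orbit, and so does its inverse. If $\varphi\geq0$ is piecewise linear and not identically zero, then $\sum_n\delta^{-n/2}\varphi(T^nv)=\infty$ for all $v\neq0$.
\end{lem}

\begin{proof}
Rescale $T$ so that $\delta=1$. In the angular coordinate, the circle map $g$ has derivative $|v|^2/|Tv|^2$, which is positive and Lipschitz. Denjoy's theorem gives the conjugacy \cite[Chapter VI]{He}. By unique ergodicity, $\frac1n\log(g^n)'$ converges uniformly to a constant. The constant is zero because $(g^n)'$ has mean one. Thus $|T^nv|=e^{o(n)}|v|$ uniformly.

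In orthonormal frames whose first vectors point along the orbit of $v$, the pieces are bounded triangular matrices with diagonal entries $(|T^{i+1}v|/|T^iv|)^{\pm1}$. The bound on products follows, and a matrix in $SL_2(\R)$ has the same norm as its inverse.

For the last assertion, replace $v$ by an iterate at which $\varphi>0$. If $q_k$ are the continued fraction denominators of $\rho$, the rays of $T^{q_k}v$ converge to the ray of $v$. Denjoy's inequality $|\log(g^{q_k})'|\leq\mathrm{Var}(\log g')$ bounds $|T^{q_k}v|$ from below.
\end{proof}

\subsection{Divisors}
We follow \cite{BFJ}. A \emph{b-divisor} $W$ is a family of $\R$-divisors $W_Y$ on all modifications $Y$, compatible under pushforward. We view it as a homogeneous function on multiples of primes, and we write $W(v)$ for $W(\nu_v)$. It is \emph{nef} if every $W_Y$ is nef. It is \emph{Cartier}, and \emph{determined on} $Y$, if it is the pullback of $W_Y$ on all higher models. A b-divisor can be intersected with a Cartier one. The pullback $f^*W=W\circ\action$ is adjoint to the pushforward $f_*$, and it multiplies intersection numbers by $\lambda_2$. We let $H$ be the Cartier b-divisor of the line at infinity.

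\begin{thm}[{\cite[\S3]{BFJ}}]\label{bfj}
Suppose that $\lambda_1^2>\lambda_2$. There are non-zero nef classes $\theta^*,\theta_*$ of b-divisors with
$$
f^*\theta^*=\lambda_1\theta^*,\qquad f_*\theta^*=(\lambda_2/\lambda_1)\theta^*,\qquad f_*\theta_*=\lambda_1\theta_*,
$$
such that $\lambda_1^{-n}(f^{n*}Z\cdot H)\to\theta_*\cdot Z$ for every Cartier $Z$.
\end{thm}

\subsection{Excursions}
Let $E_1,\dots,E_r$ be the internal primes with exceptional images, and let $P_j(x,y)$ be an irreducible equation of $E_j$. These are the zeros and poles of $x\circ f$ and $y\circ f$ in $\torus$. So $r=0$ only for shifted monomial maps.

\begin{defn}
Let $\tau_j\leq\infty$ be the least $n\geq1$ for which $\action^nE_j$ is internal. The \emph{excursion} of $E_j$ is the sequence $\action^nE_j$, $0\leq n<\tau_j$. We call $E_j$ \emph{free} if its excursion contains infinitely many different primes.
\end{defn}

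An internal curve escapes exactly when its orbit under $\action$ contains a free $E_j$. If $f$ is internally stable, then the primes $\action^nE_j$, $n\geq1$, are centered at smooth points of the polar cycle that lie on distinct poles. So every $E_j$ is free. This is the only consequence of internal stability that we use.

\begin{lem}\label{tail}
Let $Z$ be Cartier and $E_j$ free. Then $v\mapsto Z(v)$ is piecewise linear. If $N$ is large and $u=\trop(\action^NE_j)$, then $Z(\action^{N+n}E_j)=Z(T^nu)$ for all $n\geq0$.
\end{lem}

\begin{proof}
Let $P$ be a polynomial and $v=\trop\nu\neq0$. Unless $v$ is an inward normal to an edge of the Newton polygon of $P$, one monomial of $P$ has smaller valuation than all the others, and $\nu(P)=\nu_v(P)$. By Proposition \ref{dl}(4), the vectors $\trop(\action^nE_j)$ eventually avoid any given finite set of rays. Applying this to the components of $f$ gives $\trop(\action^{N+n}E_j)=T^nu$. Finally, $Z$ is a combination of very ample divisors, and so of functions $\nu\mapsto\min_i\nu(R_i)$ with finitely many rational functions $R_i$. The same observation applies to these.
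\end{proof}

\section{Examples}\label{egs}

Call a ray \emph{special} if it is an inward normal to an edge of the Newton polygon of some $P_j$. A segment has two such normals. The last proof shows that $E_j$ is free if the forward $T$-orbit of $\trop(\action E_j)$ avoids the special rays. If $r\geq1$ and this holds for all $j$, then $\lambda_1$ is transcendental by Corollary \ref{allfree} below.

\begin{eg}
Let $f=f_1\circ f_A$, where $f_A$ is the monomial map of a matrix $A$ with irrational rotation number, and $f_1=[x_0\ell_0:x_1\ell_1:x_2\ell_2]$ is one of the quadratic birational maps with $T_{f_1}=\mathrm{id}$ used in \cite[Example 8.6]{DL}. Let $e_0,e_1,e_2$ be the vectors of the coordinate lines. Each $\trop(\action E_j)$ is one of the $e_i$, and the special rays are spanned by the $A^{-1}e_i$. So $\lambda_1$ is transcendental whenever no $A^ne_i$ with $n\geq1$ is a positive multiple of some $e_{i'}$. This holds when $A$ is multiplication by a Gaussian integer, as in \cite{BDJ}.
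\end{eg}

\begin{eg}
The map \eqref{cubic} is $(x,y)\mapsto\frac{1-x}{y(1+x)}\,(1,x^2)$. It has $\delta=2$ and $T(i,j)=(-j,2i-j)$. The eigenvalues $(-1\pm\sqrt{-7})/2$ have no real powers. The curves $E_j$ are $x=\pm1$, and the special rays are spanned by $(0,\pm1)$. The vectors $\trop(\action E_j)=\pm(1,1)$ are the images of $(0,\mp1)$, so their orbits never return to a special ray. Hence $\lambda_1$ is transcendental.
\end{eg}

\begin{eg}
Let $R$ be a rational function of one variable, not a constant multiple of a power, and let $d\geq2$. The recurrence
$$
x_{n+1}\,x_{n-1}^d=R(x_n)
$$
is given by the toric map $f(x,y)=(y,R(y)/x^d)$, with $\delta=d$. Suppose that $R$ behaves like $y^a$ at $0$ and like $y^b$ at $\infty$. Then $T(i,j)=(j,aj-di)$ for $j\geq0$, and $T(i,j)=(j,bj-di)$ for $j\leq0$. Up to scaling, these are the maps studied by Lagarias and Rains \cite{LR}. The special rays are spanned by $(\pm1,0)$, and the vectors $\trop(\action E_j)$ lie on their images. So $\lambda_1$ is transcendental whenever the rotation number is irrational and the two special rays have different orbits. For $a=b$, both conditions hold if $a^2/d$ is less than $4$ and is not an integer. An instance is $x_{n+1}x_{n-1}^2=x_n(x_n+1)/(x_n-1)$.
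\end{eg}

Some hypothesis like internal stability is needed in Theorem C. Conjugating a monomial map by a birational toric map typically creates contracted curves, but it does not change $\lambda_1$.

\section{Trapping orbits of a rotation}\label{trapping}

In this section and the next we prove Theorem D. We suppose that $\Psi\bx$ is not piecewise linear and that $\by B\neq0$, and we seek a contradiction. Replacing $T$ by $\delta^{-1/2}T$ and $z$ by $\delta^{1/2}z$, we may assume that $\delta=1$ and $0<z<1$. Fix a real number field $K$ that contains $z$ and the entries of $A$, $B$ and the pieces of $T$.

\subsection{Itineraries}
Parametrize rays counterclockwise by $\xi\in\R/\Z$, so that $T$ acts by $\xi\mapsto\xi+\rho$. Choose a finite set $\cA\subset\Q^2\setminus\{0\}$ of vectors $a$ whose rays $\alpha_a\in\R$ lie in distinct orbits, and an integer $J\geq2$, such that the \emph{cut points}
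$$
\alpha_a+j\rho \pmod 1,\qquad a\in\cA,\quad 1\leq j\leq J,
$$
include the rays of the $u_i$ and all rays along which $T$ or $\phi$ is not linear. If $u_i=tT^ja$, then $\Psi(u_i)-tz^{-j}\Psi(a)\in K^d$ and $tz^{-j}>0$. So after changing $A$ and $B$, we may assume that the rows of $G$ are $G_a=\Psi(a)$, $a\in\cA$. Write $\by B=(y_a)$. The $y_a$ are non-negative and not all zero.

We use \emph{sided points} $\xi^-<\xi^+$, and $\xi$ alone stands for $\xi^+$. The cut points divide the plane into sectors $\sigma$, on which $T$ and $\phi$ are linear maps $T_\sigma$ and $\phi_\sigma$. Each sided point $\xi$ lies in one sector $\sigma(\xi)$, so it has an itinerary under the rotation. We call this its \emph{true} itinerary. For a word $\bw=\sigma_0\sigma_1\dots$, put
$$
T_{\sigma_0\dots\sigma_{n-1}}=T_{\sigma_{n-1}}\cdots T_{\sigma_0},\qquad
\Psi_\bw=\sum_nz^n\phi_{\sigma_n}\circ T_{\sigma_0\dots\sigma_{n-1}}.
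$$
Thus $\Psi_\bw$ is linear, and $\Psi(v)=\Psi_\bw(v)$ if $\bw$ is a true itinerary of the ray of $v$.

For $c\in\cA$, let $U_c^\pm$ consist of the first $J+1$ letters of the true itinerary of $\alpha_c^\pm$. The matrices $T_{U_c^\pm}$ have determinant one and agree on $c$. So their difference is $v\mapsto\kappa_c(c\wedge v)T^{J+1}c$ for some $\kappa_c\in K$. The finite sums $\Psi_{U_c^\pm}$ also agree on $c$. It follows that there is a row $\beta_c\in K^d$ such that
\begin{equation}\label{jump}
\Psi_{U_c^+\bw}(v)-\Psi_{U_c^-\bw}(v)=(c\wedge v)\bigl(\kappa_c\Psi_{U_c^+\bw}(c)+\beta_c\bigr)
\end{equation}
whenever $\Psi_\bw$ converges. Let $\kappa$ be the diagonal matrix $(\kappa_c)$, and let $\beta$ be the matrix with rows $\beta_c$. Put $W=\kappa G+\beta$ and $(w_c)=W\bx$.

\begin{lem}\label{corners}
The numbers $w_c$ are non-negative and not all zero.
\end{lem}

\begin{proof}
Let $\bw(\xi)$ be the true itinerary. The terms of $\Psi$ have summable Lipschitz constants, so the $\Psi_{\bw(\alpha_c^\pm)}$ are the one-sided differentials of $\Psi$ at $c$. By \eqref{jump}, convexity gives $w_c\geq0$.

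The $n$th term of $\Psi_{\bw(\xi)}$ is a step function of $\xi$ with $O(n+1)$ jumps, each of size at most $z^ne^{o(n)}$. So the increment of $\Psi_{\bw(\xi)}$ over an interval is the sum of its jumps. Apart from the cut points, jumps occur only at the points $\alpha_c-m\rho$ with $m\geq0$. By \eqref{jump}, the jump there is $v\mapsto z^m(T^{-m}c\wedge v)W_c$. If all $w_c$ were zero, $\Psi\bx$ would therefore be linear on each sector.
\end{proof}

\subsection{The trap}
For even $k$, let $p/q=p_k/q_k$ be the $k$th convergent of $\rho$, and put $\epsilon=q\rho-p\in(0,1/q)$. To avoid repeated passage to subsequences, we fix a non-principal ultrafilter $\cU$ on the even integers. Limits are taken along $\cU$, and assertions that involve $k$ are meant for $\cU$-almost all $k$. There are two cases.
\begin{itemize}
\item In \emph{Case (1)}, $\rho$ has unbounded partial quotients. We choose $\cU$ so that $q\epsilon\to0$.
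\item In \emph{Case (2)}, $\rho$ has bounded partial quotients, so $q\epsilon$ is bounded below. We choose $\cU$ as in Lemma \ref{generic}, which does not depend on the construction that follows.
\end{itemize}

Let $\mathcal M=\bigcup_a(\alpha_a+\frac1q\Z)$. The distances between consecutive points of $\mathcal M$ take at most $\#\cA$ values. After division by $\epsilon$ they have limits in $[0,\infty]$. The largest limit is positive, and in Case (1) it is infinite. Fix a constant $R>0$ as follows. In Case (1), $R$ exceeds all the finite limits. In Case (2), $3R$ is less than all the non-zero limits.

Call the components of $\mathcal K=\mathcal M+[0,R\epsilon]$ \emph{clusters}. They have length $O(\epsilon)$ and contain the cut points. The gaps between them are longer than $2R\epsilon$, and in Case (1) the ratio of each gap to $\epsilon$ tends to infinity. Define
$$
h_0(\xi)=\xi+\frac\epsilon q\max\Bigl\{0,\,1-\frac{\mathrm{dist}(\xi,\mathcal K)}{R\epsilon}\Bigr\},\qquad h(\xi)=h_0(\xi)+\frac pq.
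$$
These are increasing homeomorphisms of $\R$ that commute with translation by $1/q$. So $h^n=h_0^n+np/q$. On $\mathcal K$ the map $h$ is the rotation by $\rho$.

\begin{lem}\label{trap}
The map $h$ has the following properties.
\begin{enumerate}
\item $\xi+\rho-\epsilon/q\leq h(\xi)\leq\xi+\rho$, and $h_0^n(\xi)\leq\xi+O(\epsilon)$ uniformly in $\xi$ and $n\geq0$.
\item $h^n(\alpha_a)=\alpha_a+n\rho$ for $0\leq n\leq Rq$.
\item The $h$-itinerary of $\alpha_a$ has period $q$ after $O(q)$ letters. In Case (1) it agrees with the true itinerary for $M_kq$ letters, where $M_k\to\infty$.
\item For each $\mu>1$ there is a constant $C$ such that $\|T_\bw\|\leq C\mu^n$ for every word $\bw$ of length $n$ in the $h$-itinerary of any sided point.
\end{enumerate}
\end{lem}

\begin{proof}
An orbit of $h_0$ moves through a cluster with speed $\epsilon/q$. It then stays forever in the next gap, within $R\epsilon$ of the cluster. The corresponding true orbit $\alpha_a+n\epsilon/q$ goes on across the gap at the same speed. Gaps contain no cut points. This proves (1)--(3).

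For fixed $N$, the points $h^j(\alpha_a)$ with $-N\leq j\leq J$ converge to the distinct points $\alpha_a+j\rho$ of the circle, so they have the same cyclic order. By (2), the words of length $N$ in $h$-itineraries are therefore the same as those in true itineraries. Taking $N$ large in Lemma \ref{growth} gives (4).
\end{proof}

Write $\Psi^h_\xi=\Psi_\bw$, where $\bw$ is the $h$-itinerary of $\xi$. Put
$$
G'_a=\Psi^h_{\alpha_a}(a),\qquad W'=\kappa G'+\beta.
$$
By Lemma \ref{trap}, $G'\to G$. Summing a geometric series of matrices shows that the entries of $G'$ lie in $K$ and have height $O(q)$.

\subsection{Crossings}
The error $G-G'$ comes from the times at which a point $\alpha_c$ separates a true orbit from a trapped one.

\begin{defn}
A \emph{crossing} from $a\in\cA$ to $c\in\cA$ is a pair of integers $(N,l)$ with $N\geq1$ and
$$
h^N(\alpha_a)<\alpha_c+l\leq\alpha_a+N\rho.
$$
Its \emph{time} is $N$, and its \emph{width} is $\alpha_a+N\rho-\alpha_c-l$.
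\end{defn}

Put $\xi_n=\alpha_a+n\rho$. The points $h^{N-n}(\xi_n)$ are non-decreasing in $n$. So a crossing determines a unique decomposition $N=n+m$, with $n\geq1$ and $m\geq0$, such that
$$
\zeta:=h^{-m}(\alpha_c+l)\in(h(\xi_{n-1}),\xi_n].
$$
Conversely, every triple $(n,m,l)$ with this property comes from a crossing. Let $\bw$ consist of the first $m$ letters of the $h$-itinerary of $\zeta^-$. The \emph{weight} of the crossing is
$$
\omega=c\wedge T_\bw T^na.
$$
Every crossing has $N>Rq$, and $|\omega|=O(\mu^N)$ for each $\mu>1$. The width is positive because the $\alpha_a$ have distinct infinite orbits. It is at most $(m+1)\epsilon/q$.

\begin{prop}\label{error}
Let $S_{ac}=\sum\omega z^N$, the sum being over all crossings from $a$ to $c$. Then $G-G'=SW'$.
\end{prop}

\begin{proof}
We have $\Psi^h_{\xi_n}(T^na)=\phi(T^na)+z\Psi^h_{h(\xi_n)}(T^{n+1}a)$. Multiplying by $z^n$ and summing gives
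$$
G_a-G'_a=\sum_{n\geq1}z^n\bigl(\Psi^h_{\xi_n}-\Psi^h_{h(\xi_{n-1})}\bigr)(T^na).
$$
As in Lemma \ref{corners}, each difference on the right is the sum of the jumps $\Psi^h_{\zeta^+}-\Psi^h_{\zeta^-}$ over $\zeta\in(h(\xi_{n-1}),\xi_n]$.

No such $\zeta$ is a cut point. Indeed, a cut point satisfies $\zeta=h(\zeta-\rho)$, so $\zeta>h(\xi_{n-1})$ would imply $\zeta>\xi_n$. Hence the $h$-orbit of $\zeta$ meets cut points only during the $J$ steps that follow a visit to some $\alpha_c$ modulo one. The itineraries of $\zeta^+$ and $\zeta^-$ thus differ only in disjoint blocks $U_c^\pm$, one for each visit. Change these blocks from $+$ to $-$ one at a time, in order. By \eqref{jump}, a visit to $\alpha_c$ at time $m$ contributes $v\mapsto z^m(c\wedge T_\bw v)W'_c$ to the jump, with $\bw$ as above. All sums converge absolutely by Lemma \ref{trap}(4), and the result follows.
\end{proof}

If $T$ is linear, the weight equals $T^{-m}c\wedge T^na$, which is positive when the width is small. In general we have the following substitute.

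\begin{lem}\label{sign}
Fix $C>0$. Every crossing with $m\leq Cq$ satisfies
$$
\omega\geq\tfrac12\,\ell\,|T_\bw^{-1}c|\,|T^na|>0,
$$
where $\ell$ is the Euclidean angle from $T^{-m}c$ to $T^na$.
\end{lem}

\begin{proof}
For $0\leq i\leq m$, let $I_i=[\alpha_c+l-(m-i)\rho,\ \xi_{n+i}]$. This arc contains $h^i(\zeta)$, and its length is the width, which is $O(1/q)$. By \eqref{equi}, each point of the circle lies in $O(1)$ of the arcs $I_i$. So their Euclidean angles $\ell_i$ satisfy $\sum\ell_i=O(1)$ and $\max\ell_i\to0$, and only $O(1)$ of the arcs contain a cut point.

Use the angular coordinate. Let $g$ be the circle map of $T$, and let $g_i$ be that of the linear piece given by the $i$th letter of $\bw$. These maps have uniformly Lipschitz derivatives, and they agree to first order at the ray $h^i(\zeta)$. They agree on all of $I_i$ unless $I_i$ contains a cut point. Let $r_i$ be the initial point of $I_i$. Define $r'_m=r_m$ and $r'_i=g_i^{-1}(r'_{i+1})$, and put $d_i=|r'_i-r_i|/\ell_i$.

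Within distance $\ell_{i+1}$ of $I_{i+1}$, the derivative of $g_i^{-1}$ is $(1+O(\ell_i))\ell_i/\ell_{i+1}$. Also $|g_i^{-1}(r_{i+1})-r_i|=O(\ell_i^2)$. So as long as $d_{i+1}\leq1$,
$$
d_i\leq(1+O(\ell_i))\,d_{i+1}+O(\ell_i),
$$
and the last term is present for only $O(1)$ indices. Descending induction from $d_m=0$ gives $d_0\to0$, uniformly over the crossings considered. Since $r'_0$ is the direction of $T_\bw^{-1}c$, the angle from $T_\bw^{-1}c$ to $T^na$ is $(1+o(1))\ell_0$. Finally, $\omega=T_\bw^{-1}c\wedge T^na$ and $\ell=\ell_0\to0$.
\end{proof}

\section{Proof of Theorem D}\label{transcendence}

For a matrix $X$ of the same size as $G$, let $M(X)$ consist of the rows of $A+BX$, together with the rows $\kappa_cX_c+\beta_c$ for those $c$ with $w_c=0$. Then $M(G)\bx=0$. Fix a non-zero minor of $M(G)$ of maximal size. Define $\bx'$ by solving the corresponding rows of $M(G')\bx'=0$ for the corresponding coordinates, keeping the other coordinates equal to those of $\bx$. Then $\bx'\to\bx$. Put $(w'_c)=W'\bx'$.

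By Cramer's rule, each entry of $M(G')\bx'$, multiplied by the chosen minor of $M(G')$, is a fixed linear combination of larger minors of $M(G')$. Each of these larger minors has the form
\begin{equation}\label{relation}
\Phi(G'),\quad\text{where $\Phi$ is a polynomial over $K$ with }\Phi(G)=0.
\end{equation}
Moreover, $\by(A+BG)=0$ and Proposition \ref{error} give
\begin{equation}\label{main}
-\by(A+BG')\bx'=\sum_{a,c}y_aS_{ac}w'_c.
\end{equation}
We will show that the quantities \eqref{relation} are negligible, while the right side of \eqref{main} is not.

\subsection{Case (1): unbounded partial quotients}
By Lemma \ref{trap}(3), $|G-G'|\leq e^{-Cq}$ for every constant $C$. The numbers \eqref{relation} have height $O(q)$, so they vanish by Liouville's inequality. Hence $M(G')\bx'=0$. In particular, the left side of \eqref{main} is zero, and $w'_c=0$ whenever $w_c=0$. The other $w'_c$ are positive because they converge to $w_c$. The next lemma now gives a contradiction.

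\begin{lem}
In Case (1), $S_{ac}>0$ for all $a,c\in\cA$.
\end{lem}

\begin{proof}
Let $\chi$ be the first point of $\alpha_c+\frac1q\Z$ to the right of the cluster of $\alpha_a$, and put $N_0=(\chi-\alpha_a)q/\epsilon$. Note that $N_0/q\to\infty$. For a crossing $(N,l)$, the point $\chi'=\alpha_c+l-Np/q$ satisfies
$$
h_0^N(\alpha_a)<\chi'\leq\alpha_a+N\epsilon/q.
$$
So $h_0^N(\alpha_a)$ has left its cluster, and $\chi'\geq\chi$. Since $\alpha_c+l\leq h^m(\xi_n)$, Lemma \ref{trap}(1) gives $\chi'\leq\alpha_a+n\epsilon/q+O(\epsilon)$. Thus all crossings have $n\geq n_1$, for a positive integer $n_1=N_0-O(q)$. Put $\Pi=z^{n_1}|T^{n_1}a|$.

Choose $N\in[N_0+q,N_0+2q)$ so that $l=\chi+Np/q-\alpha_c$ is an integer. Then $(N,l)$ is a crossing of width at least $\epsilon$, and both $m$ and $n-n_1$ are $O(q)$. The angle $\ell$ of Lemma \ref{sign} is at least the angle from $T^{-m}c$ to $T^{q-m}c$. The wedge product of these two vectors is non-zero and has height $O(q)$, so $\ell\geq e^{-O(q)}$. This crossing therefore contributes at least $e^{-C_1q}\Pi$ to $S_{ac}$, for some constant $C_1$.

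For any constant $C$, the crossings with $m\leq Cq$ contribute positively. There is at most one crossing for each $(n,m)$. So by Lemma \ref{growth} and Lemma \ref{trap}(4), the crossings with $m>Cq$ contribute $O(z^{Cq/2}\Pi)$ in total. It remains to take $C$ large.
\end{proof}

\subsection{Case (2): bounded partial quotients}
Here $G'$ is not close enough to $G$ for a direct use of Liouville's inequality. We will instead expand $G'$ as a series in finitely many quantities of height $O(q)$. Until $\cU$ is chosen, all estimates hold for all large even $k$.

\subsubsection{Coordinates for times}
Let $\Gamma=\Z^2\oplus\Z^\cA$, and let $\be_a$ be the standard basis of $\Z^\cA$. Give $(N,l,\be)\in\Gamma$ the time $N$ and the width $N\rho-l+\sum e_a\alpha_a$. A crossing from $a$ to $c$ is then an element $(N,l,\be_a-\be_c)$.

By \eqref{equi}, there are elements $(N_a,l_a,\be_a)$ with $0\leq N_a<q$ and width in $[0,2/q)$. Together with $(q_k,p_k,0)$ and $(q_{k+1},p_{k+1},0)$ they form a basis of $\Gamma$. Let $\iota_k$ be the automorphism of $\Gamma$ that sends the standard basis to this one and preserves the $\Z^\cA$-component. Put
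$$
t_k=q^{-1}\,\mathrm{time}\circ\iota_k,\qquad s_k=q\cdot\mathrm{width}\circ\iota_k.
$$
These linear forms are bounded independently of $k$, and $(t_k,s_k)$ has determinant $\pm1$ on $\Z^2$. Hence the norm of $\gamma\in\Gamma$ is $O(|t_k(\gamma)|+|s_k(\gamma)|+|\be|)$. In particular, $\iota_{k+2}^{-1}\iota_k$ takes finitely many values. Since $|N|\,|N\rho-l|$ is bounded below for $N\neq0$, every limit of the forms $t_k$, and every limit of the forms $s_k$, is injective on $\Z^2$.

\subsubsection{Coordinates for matrices}
Let $I$ be the arc of sided points from $0^+$ to $(2/q)^-$. Every true orbit enters $I$ in fewer than $q$ steps. Let $\sE(\xi)=T_\bw$, where $\bw$ is the part of the true itinerary of $\xi$ that precedes the first visit to $I$. So $\sE=\mathrm{id}$ on $I$. Put
$$
\sR(\xi)=\sE(\xi+\rho)\,T_{\sigma(\xi)}\,\sE(\xi)^{-1}.
$$
This is the identity off $I$, and on $I$ it is the product along the first return.

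Let $F_k\subset\R/\Z$ consist of the endpoints of $I$ and the points $\alpha_a+j\rho$, $0\leq j\leq J$. The step functions $\sE$ and $\sR$ jump only at points of $F_k-i\rho$ with $0\leq i\leq q$. By \eqref{equi}, an arc of length $O(1/q)$ contains $O(1)$ such points. Let $\mathcal G_k$ be the list of all values of $\sR$ and all the matrices $\sE(\xi^\pm)$ with $\xi\in F_k$. After adding copies of the identity, we may assume that its length is independent of $k$. The entries of these matrices lie in $K$, have height $O(q)$, and are at most $e^{o(q)}$ in absolute value.

\begin{lem}\label{words}
Let $\zeta_0,\dots,\zeta_N$ be sided points of $\R$ with $\zeta_i+\rho-q^{-2}\leq\zeta_{i+1}\leq\zeta_i+\rho$. Suppose that $\zeta_0$ and $\zeta_N$ lie within $O(1/q)$ of $F_k$. Then $T_{\sigma(\zeta_0)\dots\sigma(\zeta_{N-1})}$ is a product of $O(N/q+1)$ members of $\mathcal G_k$ and their inverses.
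\end{lem}

\begin{proof}
Suppose that $\sE$ jumps at $\zeta$, and let $\xi$ be the first point of $F_k$ on the orbit of $\zeta$. The factors that precede $\xi$ cancel, so that $\sE(\zeta^+)\sE(\zeta^-)^{-1}=\sE(\xi^+)\sE(\xi^-)^{-1}$. Hence $\sE(\zeta)\sE(\zeta')^{-1}$ can be written with two factors for each jump between $\zeta$ and $\zeta'$. In particular, $\sE(\zeta_0)$ and $\sE(\zeta_N)$ need $O(1)$ factors.

The matrix in the statement is
$$
\sE(\zeta_N)^{-1}\prod_{i=N-1}^{0}\Bigl(\sE(\zeta_{i+1})\,\sE(\zeta_i+\rho)^{-1}\,\sR(\zeta_i)\Bigr)\cdot\sE(\zeta_0).
$$
Consider $q$ consecutive indices $i$. Over this range, the sequence $\zeta_i-i\rho$ is monotone and moves by at most $1/q$. So only $O(1)$ of the $\zeta_i$ lie in $I$. If a jump of $\sE$ lies between $\zeta_{i+1}$ and $\zeta_i+\rho$, then at step $i$ the monotone sequence passes a point of $F_k-(i+1+i')\rho$ with $0\leq i'\leq q$. Each point is passed at most once, and by \eqref{equi} only $O(1)$ such points are within reach. So these $q$ indices account for $O(1)$ factors.
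\end{proof}

Applied with $k+2$ in place of $k$, the lemma writes each member of $\mathcal G_k$ as a product of $O(1)$ members of $\mathcal G_{k+2}$ and their inverses.

\subsubsection{Choice of scales}
Let $K'\subset\R$ be the countable field generated over $K$ by the entries of $G$, $\bx$ and $\by$. Let $\mathcal P=K'[X][\Gamma]$, where $X$ is a list of variables, one for each entry of each matrix in $\mathcal G_k$. We write $[\gamma]$ for the monomial of $\gamma\in\Gamma$. Let $\mathrm{ev}_k:\mathcal P\to\R$ send $X$ to the entries of $\mathcal G_k$, and $[\gamma]$ to $z^{qt_k(\gamma)}$. Put
$$
\val_k(P)=\frac{\log|\mathrm{ev}_k(P)|}{q\log z}\in(-\infty,\infty].
$$

\begin{lem}\label{generic}
There is a non-principal ultrafilter $\cU$ along which the limits $t$, $s$ and $\val$ of $t_k$, $s_k$ and $\val_k$ have the following properties.
\begin{enumerate}
\item $\ker t=\ker s$.
\item On the ring $K'[X][\ker t]$, the function $\val$ takes only the values $0$ and $\infty$.
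\end{enumerate}
\end{lem}

\begin{proof}
The pairs $\Theta_k=(\val_k,s_k)$ lie in the compact metrizable space $[-\infty,\infty]^{\mathcal P}\times[-\infty,\infty]^\Gamma$. Let $\Omega$ be the set of limit points of this sequence. For $(\val,s)\in\Omega$, the function $\val$ is additive on products and satisfies the ultrametric inequality. It determines $t(\gamma)=\val[\gamma]$, and it is non-negative on $K'[X][\ker t]$.

Define Borel functions $\Omega\to[0,\infty]$ as follows. Let $\mu$ be the infimum of the positive values of $\val$ on $K'[X][\ker t]$. This ring is Noetherian, and $\{\val>0\}$ is an ideal in it, so $\mu>0$. For $\be\in\Z^\cA$, there is at most one $\gamma\in\ker s$ with component $\be$, and we put $\mu_\be=|t(\gamma)|$. There is also at most one $\gamma\in\ker t$ with component $\be$, and we put $\mu'_\be=1/|s(\gamma)|$. When $\gamma$ does not exist, the value is $0$. It suffices to find a point of $\Omega$ at which all these countably many functions take values in $\{0,\infty\}$.

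We have shown that $\mathrm{ev}_k=\mathrm{ev}_{k+2}\circ j_k$, where $j_k$ belongs to a finite set of endomorphisms of $\mathcal P$. Each $j_k$ maps $K'[X]$ into itself and acts on $\Gamma$ by the automorphism $\iota_{k+2}^{-1}\iota_k$. Let $(\Theta,\Theta')$ be a limit point of the sequence $(\Theta_k,\Theta_{k+2})$. Along a subsequence converging to it, $j_k=j$ is constant and $q_{k+2}/q_k$ tends to some $\Lambda\in[2,\infty)$. Then
$$
\val'\circ j=\Lambda^{-1}\val,\qquad s'\circ j=\Lambda s.
$$
Hence each of our functions $\varphi$ satisfies $\varphi(\Theta')\leq\varphi(\Theta)/2$.

Now take a weak limit of the Ces\`aro averages of the point masses at $(\Theta_k,\Theta_{k+2})$. This is a probability measure carried by the limit points, and its two marginals are equal. So $\varphi(\Theta')$ and $\varphi(\Theta)$ have the same distribution. Together with the inequality, this forces $\varphi(\Theta)\in\{0,\infty\}$ almost surely.
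\end{proof}

\subsubsection{Series expansions}
Fix $\cU$ as in the lemma, and with it the trap $h$. Consider real sequences $(b_k)$ with $|b_k|\leq e^{O(q)}$, and put $\val(b)=\lim\log|b_k|/(q\log z)$. Modulo the sequences with $\val=\infty$, they form a valued field $\mathbb F$, a version of Robinson's asymptotic field \cite{LiRo}. We identify elements of $\mathcal P$ with their images in $\mathbb F$.

Let $L\subset\mathbb F$ be the field generated over $K$ by $X$ and the $[\gamma]$ with $t(\gamma)=0$, and let $L'=LK'$. By Lemma \ref{generic}(2), $\val$ is trivial on $L'$. Write $\Gamma=\ker t\oplus\Gamma_1$. Since $t$ is injective on $\Gamma_1$, every element of the closure of $L'[\Gamma_1]$ in $\mathbb F$ has a unique expansion
$$
\sum_{\gamma\in\Gamma_1}b_\gamma[\gamma],\qquad b_\gamma\in L',
$$
with finitely many terms in each region $t\leq C$. This embeds the closure in the ring of all such formal series. Let $\mathcal R$ be the subring of series supported in $\{0\}\cup\{t>0,\ s>0\}$. A series in $\mathcal R$ with non-zero constant term is a unit of $\mathcal R$.

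Call $\gamma\in\Gamma$ a \emph{limit crossing} from $a$ to $c$ if $\iota_k\gamma$ is a crossing from $a$ to $c$ for almost all $k$. Then $t(\gamma)\geq R$ and $s(\gamma)\geq0$, so $s(\gamma)>0$ by Lemma \ref{generic}(1).

A crossing has $0<s_k\leq t_k$, so its coordinates have norm $O(N/q)$. Apply Lemma \ref{words} to the sequence $\xi_0,\dots,\xi_{n-1},\zeta^-,\dots,h^m(\zeta)^-$. It shows that the weight is a polynomial over $K$ of degree $O(N/q)$ in the entries of $\mathcal G_k$, and that only finitely many polynomials occur when $N/q$ is bounded. So the weight $\omega$ of a limit crossing $\gamma$ lies in $K[X]$, and its degree and the norm of $\gamma$ are both $O(t(\gamma))$. The weight is a sequence of positive numbers of height $O(q)$, by Lemma \ref{sign}. Hence it is non-zero in $\mathbb F$.

The crossings with $N>Cq$ contribute an element of valuation at least $C$ to $S_{ac}$. So in $\mathbb F$ we have
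\begin{equation}\label{expansion}
S_{ac}=\sum_\gamma\omega\,[\gamma],\qquad G'=\sum_{i\geq0}(-S\kappa)^i(G-S\beta).
\end{equation}
The first sum is over the limit crossings from $a$ to $c$, and the second formula comes from Proposition \ref{error}. Thus the entries of $S$, $G'$ and $\bx'$ lie in $\mathcal R$, and their constant terms are those of $0$, $G$ and $\bx$.

\begin{lem}\label{count}
Let $L_1=L(\Gamma_1)\subset\mathbb F$. Then $\trdeg_{L_1}L_1(G')\leq\trdeg_{L_1}L_1(G)$.
\end{lem}

\begin{proof}
The field $L_1$ is generated over $K$ by the finite list $\mathbf b$ consisting of $X$ and the $[\pm\gamma]$, for $\gamma$ in a basis of $\Gamma$. Let $V_n\subset\mathbb F$ be the $K$-span of the monomials of degree at most $n$ in $\mathbf b$ and the entries of $G$. Define $V'_n$ in the same way with $G'$ in place of $G$.

The members of $\mathbf b$ and the entries of $G'$ are sequences in $K$ of height $O(q)$. By Liouville's inequality there is a constant $C_1$, independent of $n\geq1$, such that every non-zero element of $V'_n$ has valuation at most $C_1n$.

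On the other hand, consider a term in the expansion \eqref{expansion} of $G'$ that involves limit crossings $\gamma_1,\dots,\gamma_i$. It has valuation at least $\sum t(\gamma_j)$. As a polynomial in $\mathbf b$ and the entries of $G$, it has degree $O(1+\sum t(\gamma_j))$. A monomial of degree at most $n$ in $\mathbf b$ has valuation at least $-O(n)$. By truncating the expansion, we find a constant $C_2$ such that
$$
V'_n\subset V_{C_2n}+\{\val>C_1n\}.
$$
Since $V'_n$ meets $\{\val>C_1n\}$ only in $0$, we get $\dim V'_n\leq\dim V_{C_2n}$. The two sides grow like powers of $n$, with exponents $\trdeg_KL_1(G')$ and $\trdeg_KL_1(G)$.
\end{proof}

\begin{lem}\label{gap}
If $\Phi$ is as in \eqref{relation}, then $s$ has a positive lower bound on the support of the series $\Phi(G')$.
\end{lem}

\begin{proof}
We may assume that $\Phi(G')\neq0$. Its constant term is zero, so it suffices to show that $s$ attains its infimum on the support.

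Choose entries $g_1,\dots,g_n$ of $G$ that form a transcendence basis of $L(G)$ over $L$, and let $g'_1,\dots,g'_n$ be the corresponding entries of $G'$. By Lemma \ref{count}, the $n+1$ elements $g'_1,\dots,g'_n,\Phi(G')$ are algebraically dependent over $L_1$. So there is a finite non-empty sum
$$
\sum_{i,\gamma}P_{i,\gamma}(g'_1,\dots,g'_n)\,[\gamma]\,\Phi(G')^i=0,
$$
where $\gamma\in\Gamma_1$ and the $P_{i,\gamma}$ are non-zero polynomials over $L$. Each $P_{i,\gamma}(g'_1,\dots,g'_n)$ lies in $\mathcal R$, and its constant term $P_{i,\gamma}(g_1,\dots,g_n)$ is not zero.

For all but countably many $u>0$, the form $s+ut$ is injective on $\Gamma_1$. For such $u$, let $\gamma_u$ be the point where it is least on the support of $\Phi(G')$. The least exponent in the term indexed by $(i,\gamma)$ is then $\gamma+i\gamma_u$. Since the sum vanishes, two of these exponents coincide. This confines $\gamma_u$ to a finite set independent of $u$. So one point of the support minimizes $s+ut$ for arbitrarily small $u$, and it minimizes $s$.
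\end{proof}

\subsubsection{Conclusion}
By Lemma \ref{gap}, there is $s_0>0$ such that all entries of $M(G')\bx'$ lie in the ideal $\mathfrak a\subset\mathcal R$ of series supported in $\{s\geq s_0\}$. In particular, $w'_c\in\mathfrak a$ whenever $w_c=0$. Equation \eqref{main} gives
\begin{equation}\label{last}
\sum_{y_aw_c>0}y_aS_{ac}w'_c\in\mathfrak a.
\end{equation}
The sum is not empty, by Lemma \ref{corners}.

For any $a,c$ there are limit crossings from $a$ to $c$ with $s<s_0$. Indeed, $(t,s)$ maps $\Z^2$ onto a lattice in the plane on which $s$ is injective. By Kronecker's theorem, there are $\gamma$ with component $\be_a-\be_c$, with $0<s(\gamma)<s_0$, and with $t(\gamma)$ as large as we like. If $N$ is the time of $\iota_k\gamma$, Lemma \ref{trap}(1) gives
$$
q\bigl(\alpha_a+N\rho-h^N(\alpha_a)\bigr)\geq q\epsilon\,(t_k(\gamma)-O(1)).
$$
This exceeds $s_0$ when $t(\gamma)$ is large, and then $\gamma$ is a limit crossing.

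Among the limit crossings with $y_aw_c>0$ and $s<s_0$, take the finitely many for which $t$ is least. They have the same component in $\Gamma_1$. The corresponding term of the series \eqref{last} is $\sum y_aw_c\,\omega\,[\gamma]$, summed over these crossings. Each summand is a sequence of positive numbers and is non-zero in $\mathbb F$, so the sum is non-zero in $\mathbb F$. This contradicts \eqref{last}, and Theorem D is proved. \qed

\section{Escaping curves and eigenclasses}\label{eigen}

We return to a toric map $f$ as in Theorem B, so that $T=T_f$ and $\delta=\lambda_2$. For any Cartier b-divisor $Z$, the definition of pullback gives
\begin{equation}\label{degree}
f^{n*}Z\cdot H=\sum_{C\subset\cp^2}\deg(C)\,Z(\action^nC),
\end{equation}
where the sum is over all irreducible plane curves.

\begin{lem}\label{nonresonant}
Suppose that infinitely many curves escape, or that $r\geq1$ and every $E_j$ is free. Then $\lambda_1^2>\lambda_2$.
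\end{lem}

\begin{proof}
Let $Y_0$ be an elaboration on which all the primes in the excursions of non-free curves appear. By blowing up nodes of the polar cycle, we can make any finite set of internal curves avoid the nodes. We claim that on some surface $Y\to Y_0$ obtained in this way, there is an effective divisor $E$ that is supported on escaping curves, avoids the nodes, and has $h^0(E)\geq2$.

If every $E_j$ is free, take $Y$ toric and $E=E_1$, which moves under translation. Suppose instead that infinitely many curves escape and that the claim fails. The escaping curves disjoint from the cycle $D$ are then linearly independent in $\mathrm{Pic}(Y_0)$, so there are finitely many of them. Take $n$ escaping curves that meet $D$, and choose $Y$ so that they avoid the nodes. For a connected union $E$ of these curves, Riemann--Roch gives
$$
1\geq h^0(E)\geq p_a(E)+E\cdot D.
$$
So they are disjoint $(-1)$-curves, each meeting $D$ once. Contracting them gives a rational surface with an anticanonical cycle whose complement has Euler characteristic $\chi(Y_0\setminus D)-n$. This number is non-negative. Indeed, after blowups of nodes, every such surface is a blowup of a toric surface at smooth boundary points \cite[Proposition 1.3]{GHK}, and the Euler characteristic counts those points. Taking $n$ large proves the claim.

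Choose an effective divisor $F\sim E$ that passes through a node, and let $Z=F-E$ be the resulting principal b-divisor. Then $Z(v)=F(v)$ is non-negative and not identically zero on $\R^2$. Let $\mathcal C$ be the finite set consisting of the free curves and the components of $E$. By Lemmas \ref{growth} and \ref{tail}, we can choose $0<z<\delta^{-1/2}$ so that
$$
\sum_{n\geq0}z^nZ(\action^nC)>0\qquad\text{for all }C\in\mathcal C.
$$
The orbit of any other internal curve, until it meets $\mathcal C$, consists of curves of $Y$ that are not components of $E$. So the same sum is non-negative for every plane curve, including the three poles.

If $\lambda_1^2=\delta$, then $z<1/\lambda_1$. We can then multiply \eqref{degree} by $z^n$ and sum over $n$. The double sum converges absolutely, by \eqref{degree} applied to $F+E$. The left side is zero and the right side is positive, a contradiction.
\end{proof}

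For the rest of this section, assume that $\lambda_1^2>\lambda_2$ and put $z=1/\lambda_1$. For Cartier $Z$, define
$$
\Lambda_j(Z)=\sum_{0\leq n<\tau_j}z^nZ(\action^nE_j).
$$
The sum converges by Lemmas \ref{growth} and \ref{tail}. Let $\phi_1,\dots,\phi_d$ be the principal b-divisors of $x,y,P_1,\dots,P_r$. Let $\psi$ be the b-divisor in the class $\theta^*$ whose trace on $\cp^2$ is a multiple of the line at infinity. It vanishes on internal primes. The function $v\mapsto\psi(v)$ is convex, because $\psi$ is nef on every toric surface.

\begin{prop}\label{right}
There is a real combination $\varphi$ of $\phi_1,\dots,\phi_d$ such that $\psi(v)=\sum_nz^n\varphi(T^nv)$ and $\Lambda_j(\varphi)=0$ for all $j$.
\end{prop}

\begin{proof}
The b-divisor $\varphi=\psi-zf^*\psi$ has class zero. Its trace on $\cp^2$ is supported on the poles and the $E_j$. So it is a combination of the $\phi_i$. For every $\nu$ and $N$,
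$$
\psi(\nu)=\sum_{n<N}z^n\varphi(\action^n\nu)+z^N\psi(\action^N\nu).
$$
For $\nu=\nu_v$, the remainder tends to zero because $\psi(v)=O(|v|)$. For $\nu=E_j$, the left side is zero. If $\tau_j$ is finite, the remainder vanishes at $N=\tau_j$. If $\tau_j$ is infinite and $E_j$ is not free, the remainder clearly tends to zero.

If $E_j$ is free, it suffices to bound $\psi(C)-\psi(\trop C)$ over all exceptional primes $C$. Let $C$ be obtained from a toric surface $X$ by successive blowups along a pole $C_0$, and let $m_i\geq0$ be the multiplicities of $\psi$ at the centers. Then $\psi(\trop C)-\psi(C)=\sum m_i$. Since $\psi$ is nef, $\sum m_i\leq\psi_X\cdot C_0\leq3\,\theta^*\cdot H$. The last inequality holds because $C_0$ is a component of the pullback of the coordinate triangle.
\end{proof}

\begin{prop}\label{left}
There are numbers $y_j\geq0$ such that
$$
\theta_*\cdot Z=\sum_jy_j\Lambda_j(Z)
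$$
for every Cartier $Z$ that vanishes on all internal primes other than the $E_j$. If only finitely many curves escape, then $y_j=0$ for every free $E_j$.
\end{prop}

\begin{proof}
Let $b_j(m)$ be the sum of the degrees of the internal curves $C$ with $\action^mC=E_j$. Then $0\leq b_j(m)\leq\deg(E_j)\deg f^m=O(\lambda_1^m)$. Sort the internal curves in \eqref{degree} by the last time $n-i\leq n$ at which their image is internal. This gives
$$
f^{n*}Z\cdot H=\sum_{i=0}^2Z(T^ne_i)+\sum_j\ \sum_{0\leq i\leq n,\ i<\tau_j}b_j(n-i)\,Z(\action^iE_j),
$$
where $e_0,e_1,e_2$ are the vectors of the coordinate lines. Multiply by $(1-\lambda_1w)w^n$ and sum over $n$. Let $w$ increase to $z$ along a sequence for which each $(1-\lambda_1w)\sum_mb_j(m)w^m$ has a limit $y_j$. The left side tends to $\theta_*\cdot Z$ by Theorem \ref{bfj}, and the contribution of the $e_i$ tends to zero by Lemma \ref{growth}. This proves the formula.

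If finitely many curves escape and $E_j$ is free, then $b_j(m)=0$ for large $m$, so $y_j=0$.
\end{proof}

\begin{cor}\label{alternative}
If $\lambda_1^2>\lambda_2$ and $\lambda_1$ is algebraic, then at least one of the following holds.
\begin{itemize}
\item[(a)] The function $v\mapsto\psi(v)$ is piecewise linear.
\item[(b)] We have $y_j=0$ for every free $E_j$.
\end{itemize}
\end{cor}

\begin{proof}
We may assume that there are free curves. Take $N$ large and put $u_j=\trop(\action^NE_j)$ for each free $E_j$. Form $\Psi$ and $G$ as in Theorem D. By Lemma \ref{tail}, the matrix $(\Lambda_j(\phi_i))$ equals $A+BG$, where $A$ has entries in $\Q(z)$. The matrix $B$ has one column for each free $E_j$, and the only non-zero entry of that column is $z^N$, in row $j$.

Proposition \ref{right} gives a right null vector $\bx$ with $\Psi\bx=\psi$. Proposition \ref{left}, applied to the principal divisors $\phi_i$, shows that $\by=(y_j)$ is a left null vector. Now apply Theorem D.
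\end{proof}

\section{Algebraic stability on normal surfaces}\label{stability}

\subsection{Contracting the poles}
In this subsection we assume that $\lambda_1^2>\lambda_2$ and that (a) or (b) of Corollary \ref{alternative} holds. We do not assume that $\lambda_1$ is algebraic. Put $\theta=\theta^*$ in case (a), and $\theta=\theta_*$ in case (b). In both cases $f_*\theta$ is a positive multiple of $\theta$.

Call an irreducible curve $C$ on a modification $Y$ \emph{null} if $\theta_Y\cdot C=0$. We will use the following observation several times.
\begin{itemize}
\item[$(*)$] If a morphism $g:\tilde Y\to Y$ lifts $f^n$, where $n\geq0$, and $C\subset Y$ is null, then every curve in $g^{-1}(C)$ is null.
\end{itemize}
This holds because $\theta_{\tilde Y}$ is nef and $\theta_{\tilde Y}\cdot g^*C=g_*\theta_{\tilde Y}\cdot C=0$.

\begin{lem}\label{nullpoles}
There is an elaboration $Y$ on which all poles are null. In case (b) we may also arrange that $\theta$ is determined on $Y$.
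\end{lem}

\begin{proof}
In case (a), choose a toric modification $X$ on whose cones $\psi$ is linear. On any higher toric surface, the new poles are null. Each pole of $X$ is mapped by an iterate of $f$ to a pole that does not appear in $X$. By $(*)$, it is therefore null on some modification, and on all higher ones. So there is a modification of $X$ on which all poles are null. Discarding the blowups away from the poles gives $Y$.

In case (b), let $Y$ be an elaboration on which all primes in non-free excursions appear. Let $C$ be a curve on a modification $\tilde Y\to Y$ that is either a pole or contracted in $Y$. The Cartier b-divisor determined by $C$ vanishes on all internal primes and on all non-free excursions. So $C$ is null by Proposition \ref{left}. Both assertions follow.
\end{proof}

Fix such a surface $Y$, with polar cycle $D$.

\begin{lem}\label{definite}
The null curves of $Y$ are finite in number, and their intersection matrix is negative definite.
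\end{lem}

\begin{proof}
It suffices to prove definiteness for each finite set of null curves. Suppose that it fails. By the Hodge index theorem, there is a non-zero integral divisor $F$ supported on null curves with $F^2=0$. Replacing its coefficients by their absolute values, we may assume that $F$ is effective. Its class is proportional to $\theta_Y$. So $\theta_Y^2=0$, and since $\theta$ is nef, it is determined on $Y$.

Since $K_Y\cdot F=-D\cdot F=0$, Riemann--Roch gives $h^0(F-D)\geq1$. So we may replace $F$ by a linearly equivalent divisor with $F\geq D$. The function $v\mapsto F(v)$ is then rational piecewise linear and positive away from the origin.

We have $f^*\theta\cdot\theta=\theta\cdot f_*\theta=0$, so the nef classes $F$ and $f^*F$ are proportional. Work on a model where both are determined. Let $F_1$ and $F_2$ be the connected components of these two effective divisors that contain the poles. The union of their supports is connected, and its intersection form is negative semidefinite. So the kernel of this form has dimension at most one, and it contains $F_1$ and $F_2$. Hence $F(Tv)=mF(v)$ for some rational $m>0$.

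The map $T/m$ thus preserves the rational polygon $\{F\leq1\}$. It has constant Jacobian, so it preserves area. The areas of sectors of the polygon then define an invariant measure on the circle of rays. So $\rho$ is the fraction of the area that lies between a rational ray and its image. This is a rational number, a contradiction.
\end{proof}

\begin{prop}\label{contract}
The number $\lambda_1$ is an algebraic integer. Moreover, there is a union $\Sigma\supset D$ of null curves such that $f_Y$ maps every irreducible curve not contained in $\Sigma$ onto a curve not contained in $\Sigma$.
\end{prop}

\begin{proof}
Write $f_Y=g\circ\pi^{-1}$, where $\pi,g:\tilde Y\to Y$ are morphisms and $\pi$ is a modification.

In case (b) we have $\theta_{\tilde Y}=\pi^*\theta_Y$. So $\lambda_1$ is an eigenvalue of the integral operator $g_*\pi^*$. Let $\Sigma$ be the union of all null curves. If $f_Y(C)\subset\Sigma$, then the strict transform of $C$ is null by $(*)$, and hence so is $C$. By Proposition \ref{dl}(3), this covers the contracted curves as well.

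In case (a), let $\Sigma$ be the connected component containing $D$ of the union of the null curves. Let $\mathcal V$ be the set of primes whose centers lie in $\Sigma$. By $(*)$ with $n=0$, the b-divisor $\psi$ agrees on $\mathcal V$ with the Cartier b-divisor determined by $\psi_Y$. The two also agree on curves of $Y$. By Proposition \ref{dl}(3), their pullbacks therefore have the same trace on $Y$. That is,
$$
\pi_*g^*\theta_Y=\lambda_1\theta_Y.
$$
So $\lambda_1$ is an algebraic integer. It also follows that the nef class $g^*\theta_Y$ is orthogonal to every curve in $\pi^{-1}(\Sigma)$. The image of $\pi^{-1}(\Sigma)$ under $g$ is thus connected, meets $D$, and contains only null curves. So it lies in $\Sigma$, and $f$ maps $\mathcal V$ into itself.

It remains to show that no other prime is mapped into $\mathcal V$. We use the b-divisors dual to valuations, as in the local theory of Gignac and Ruggiero \cite{GR}. By Lemma \ref{definite}, each non-zero $v\in\Q^2$ determines a Cartier b-divisor $Z_v$ supported on $\mathcal V$ such that $Z_v\cdot W=-W(v)$ for all $W$ supported on $\mathcal V$. Since $\Sigma$ is connected, $Z_v$ is positive on every prime of $\mathcal V$. Put $Q(v)=-Z_v^2$. If $v_1,v_2$ are the vectors of adjacent poles of $Y$, then induction on toric blowups gives
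$$
Q(av_1+bv_2)=-(aZ_{v_1}+bZ_{v_2})^2+ab\qquad(a,b\geq0).
$$
So $Q$ extends to a continuous positive function on $\R^2\setminus\{0\}$ that is homogeneous of degree two.

The pole of $v$ is the only prime mapped to the pole of $Tv$. So its multiplicity times its degree is $\delta$, and $(f_*Z_v)(Tv)=\delta Z_v(v)$. It follows that
$$
Z'=f^*Z_{Tv}-\delta Z_v
$$
is orthogonal to $Z_v$. Taking squares gives $Q(Tv)=\delta Q(v)-(Z')^2/\delta$. Choose a class $H'$ on $Y$ that is orthogonal to the curves of $\Sigma$ and has positive square. Every component of $Z'$ is orthogonal to $f^*H'$. By the Hodge index theorem, $(Z')^2\leq0$, with equality only if $Z'=0$.

Thus $\log(Q\circ T/\delta Q)$ is a continuous non-negative function on the circle of rays. Its Birkhoff averages tend to zero by Lemma \ref{growth}. The invariant measure has full support, so the function vanishes. Hence $f^*Z_{Tv}=\delta Z_v$, and comparing supports finishes the proof.
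\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem B]
Suppose that infinitely many curves escape. Then $\lambda_1^2>\lambda_2$ by Lemma \ref{nonresonant}. If $\lambda_1$ were algebraic, Corollary \ref{alternative} and Proposition \ref{contract} would apply. The orbit of an internal curve outside $\Sigma$ would then consist of curves of $Y$. So only components of $\Sigma$ could escape, a contradiction.

Suppose that finitely many curves escape. There is nothing to prove if $\lambda_1^2=\lambda_2$. Otherwise (b) holds by Proposition \ref{left}, and Proposition \ref{contract} shows that $\lambda_1$ is an algebraic integer. By Lemma \ref{definite} and Grauert's criterion \cite{Gr}, we can contract $\Sigma$. The result is a normal model on which $f$ contracts no curves.
\end{proof}

Theorem C is a special case of the following.

\begin{cor}\label{allfree}
If $r\geq1$ and every $E_j$ is free, then $\lambda_1$ is transcendental.
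\end{cor}

\begin{proof}
Lemma \ref{nonresonant} gives $\lambda_1^2>\lambda_2$. Since $\theta_*\cdot H>0$, Proposition \ref{left} shows that some $y_j$ is positive, and hence that infinitely many curves escape.
\end{proof}

\begin{proof}[Proof of Theorem A]
We now allow any rotation number. If it is rational, then an iterate of $f$ is algebraically stable on a smooth model by \cite[Theorem F]{DL}, and $\lambda_1$ is an algebraic integer. If it is irrational, Theorem B applies, and a map that contracts no curves is algebraically stable.

It remains to check that $\lambda_1$ is algebraic whenever $f$, or an iterate, is algebraically stable on a normal model $X$. We may assume that $f$ itself is stable. A Weil $\Q$-divisor $W$ on $X$ defines a Cartier b-divisor $\overline W$ by Mumford's pullback, which is orthogonal to all curves over points of $X$. Put $f_X^*W=(f^*\overline W)_X$. This induces an operator on the finite dimensional $\Q$-vector space of numerical classes. By the projection formula, $f^*\overline W$ and $\overline{f_X^*W}$ differ only at primes centered at points of indeterminacy. So stability gives $(f^{n*}\overline W)_X=(f_X^*)^nW$, and the numbers $f^{n*}\overline W\cdot\overline W$ satisfy a linear recurrence over $\Q$. If $W$ is the transform of a general line, then $\overline W$ is nef and has positive square. These numbers then grow at the rate $\lambda_1$ by \cite[Proposition 3.1]{BFJ}. Hence $\lambda_1$ is algebraic.
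\end{proof}

\section*{Appendix: heights and continued fractions}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Height means the absolute logarithmic Weil height $\hgt$; see \cite[Chapter 3]{Wa}. If $P$ is a polynomial over a number field $K$, then
$$
\hgt(P(b_1,\dots,b_n))\leq\deg(P)\sum_i\hgt(b_i)+C(P).
$$
When $P$ has integer coefficients, one can take $C(P)$ to be the logarithm of the sum of their absolute values. Also $\hgt(1/b)=\hgt(b)$. In particular, the entries of a product of $n$ matrices from a fixed finite set have height $O(n)$, and so do the entries of a sum of $n$ such products. \emph{Liouville's inequality} says that every non-zero $b\in K\subset\R$ satisfies
$$
\bigl|\log|b|\bigr|\leq[K:\Q]\,\hgt(b).
$$

The convergents $p_k/q_k$ of an irrational number $\rho$ satisfy $p_kq_{k+1}-p_{k+1}q_k=\pm1$, $q_{k+2}\geq2q_k$ and
$$
\frac1{2q_{k+1}}<(-1)^k(q_k\rho-p_k)<\frac1{q_{k+1}}.
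$$
The partial quotients are bounded if and only if $q_{k+1}/q_k$ is bounded, and in that case $|N|\,|N\rho-l|$ is bounded below for integers $N\neq0$ and $l$. If they are unbounded, we can arrange that $q_{k+1}/q_k$ is unbounded along even $k$, as Case (1) requires. Indeed, conjugating all the data of Theorem D by a rational reflection preserves its hypotheses and conclusion, and replaces $\rho$ by $-\rho$. We assume in \S\ref{trapping} that this has been done.

Finally, let $k$ be even, $p=p_k$ and $q=q_k$. For $0\leq j<q$, the point $\xi+j\rho$ lies less than $1/q$ to the right of $\xi+jp/q$, and the latter points are equally spaced on the circle. So for every arc $I$,
\begin{equation}\label{equi}
\#\{0\leq j<q:\ \xi+j\rho\in I\}\leq q|I|+2,
\end{equation}
and the set on the left is non-empty if $I$ is a half-open arc of length $2/q$.

\end{document}
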